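\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{block}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pen}{\mathcal{P}}
\newcommand{\SPen}{\mathcal{N}}
\newcommand{\DPen}{\mathcal{D}}
\newcommand{\Gn}{G_{\mathrm{Neu}}}
\newcommand{\Nreg}{N_{\mathrm{reg}}}
\newcommand{\Nsp}{N_{\mathrm{sp}}}
\newcommand{\Nd}{\mathscr{N}}

\title{A short proof that the Milnor fiber boundary of an arrangement
determines its combinatorics}
\author{Claude}
\date{Autonomous unpublished manuscript}

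\begin{document}
\maketitle

\begin{abstract}
Sigur{\dh}sson and Viu-Sos showed that the intersection poset of a complex
line arrangement can be read from the normal plumbing graph of the boundary
of its Milnor fiber, settling a conjecture of N\'emethi and Szil\'ard.
We give a short proof of their theorem. The boundary is a cyclic cover of
the boundary manifold of the arrangement, and one computation in the
homology of a torus yields its graph directly in normal form.
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{block}
Let $\A$ be an arrangement of $d\geq1$ lines in $\CP^2$. Its
\emph{combinatorics} is the poset $P_\A$ recording which lines pass through
which intersection points. Two plumbed three manifolds are attached to $\A$.
The first is the \emph{boundary manifold}, which bounds a regular
neighborhood of the union of the lines \cite{CS}. Jiang and Yau
\cite{JY93,JY98} used it to recover $P_\A$ from the topology of the
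complement. The second is the boundary $\partial F_\A$ of the Milnor fiber
of the cone over $\A$.

N\'emethi and Szil\'ard \cite{NS} computed a plumbing graph for
$\partial F_\A$ from $P_\A$, and conjectured that no information is lost in
doing so \cite[24.4.11]{NS}. The conjecture was proved by Sigur{\dh}sson and
Viu-Sos \cite{SV}. Theirs is the only proof known to us, and the purpose of
this paper is to give a simpler one.
\end{block}

\begin{thmA}[Sigur{\dh}sson, Viu-Sos]\label{thm:intro}
There is an explicit algorithm which, for any line arrangement $\A$,
recovers $P_\A$ from the manifold $\partial F_\A$.
\end{thmA}

\begin{rem}
The input is any plumbing graph for $\partial F_\A$. One brings it to
Neumann's normal form $\Gn$ and reads off $P_\A$ by Theorem~\ref{thm:main},
which is the precise statement given in \cite{SV}. We prove all five of its
equivalences. The orientation of $\partial F_\A$ need not be known in
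advance, see Remark~\ref{rem:orientation}.
\end{rem}

\begin{block}
The proof in \cite{SV} runs the N\'emethi--Szil\'ard algorithm on a
modification of $\C^3$, and normalizes the output by plumbing calculus.
Different sequences of moves are needed for multiple points, for double
points according to the parity of $d$, and for the exceptional families.
Lines are then told apart from points through the Euler numbers at the
points and the multiplicities along the strings.

We use neither that algorithm nor any plumbing move. Instead, we lift the
pieces of the boundary manifold to its cyclic cover $\partial F_\A$. A single
formula, \eqref{eq:s} below, then gives all strings issuing from a line, as
well as the Euler number of the line. Double points are the case $m_C=1$ of
this formula. The Euler numbers at the multiple points are never needed: if
lines and points could be exchanged, the strings would be palindromes, and
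a congruence rules this out.
\end{block}

\begin{block}
The description of $\Gn$ which we reprove, and the rule for reading a poset
from it, are due to \cite{SV}. The covering is described by Suciu
\cite[Lemma 7.5]{Suciu}, and Sugawara \cite{Sug} applied it to torsion in
homology. The division into exceptional and non-exceptional arrangements,
and the idea of contracting the common line of a double pencil, come from
\cite{JY93}. Lemma~\ref{lem:strings} is a form of the classical
Hirzebruch--Jung construction, cf.\ \cite[\S5]{Neu}. No result of \cite{SV}
is assumed.
\end{block}

\begin{block}
Section~\ref{s:arr} fixes notation, and Section~\ref{s:main} states the main
theorem and reduces it to the lemmas that follow. The computation in the
covering is made in Section~\ref{s:cover}. Section~\ref{s:pencils} treats
pencils and near-pencils, and Section~\ref{s:normal} gives the normal form
in all other cases. We read this graph for double connected pencils in
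Section~\ref{s:double}, and for non-exceptional arrangements in
Section~\ref{s:nonexc}.
\end{block}

\section{Preliminaries on arrangements}\label{s:arr}

\begin{block}
The poset $P_\A$ consists of the plane, the lines and their intersection
points, ordered by reverse inclusion. We write $n_p$ for the number of lines
through an intersection point $p$, and $\bar n_\ell$ for the number of
intersection points on a line $\ell$. The point $p$ is \emph{double} if
$n_p=2$, and \emph{multiple} if $n_p\geq3$.

Let $f\in\C[x,y,z]$ be a reduced equation of the union of the lines. As $f$
is homogeneous, the unit ball is a Milnor ball. Thus, for small $t>0$,
\[
  F_\A=\{\mathbf{x}\in\C^3 \mid f(\mathbf{x})=t,\ \|\mathbf{x}\|\leq1\}.
\]
We orient $\partial F_\A$ as the boundary of this complex surface.
\end{block}

\begin{block}\label{b:exceptional}
The arrangement is \emph{exceptional} if $\bar n_\ell\leq2$ for some line
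$\ell$. Every other line then passes through one of the at most two
intersection points on $\ell$. Hence $\A$ is one of the following:
\begin{itemize}
\item a single line;
\item a \emph{pencil} $\Pen_d$ of $d\geq2$ concurrent lines;
\item a \emph{near-pencil} $\SPen_d$, $d\geq3$, that is, a pencil of $d-1$
lines and a line missing its center;
\item a \emph{double connected pencil} $\DPen_{a,b}$, $a\geq b\geq3$, that
is, the union of two pencils of $a$ and $b$ lines with different centers and
one line in common.
\end{itemize}
\end{block}

\section{Plumbing graphs and main theorem}\label{s:main}

\begin{block}\label{b:plumbing}
We recall plumbing in homological terms. Let a closed oriented three
manifold $M$ be cut along tori into pieces $M_v$, each an oriented circle
bundle over a connected oriented surface of genus $g_v$ with nonempty
boundary. The \emph{dual graph} has a vertex for each piece and an edge for
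each torus. We write $u_v$ for the homology class of the fiber, in $M_v$ or
in any of its boundary tori.

Orient a torus $T$ between $M_v$ and $M_w$ as part of $\partial M_v$, and
set $\varepsilon_T=u_v\cdot u_w$. This intersection number is symmetric in
$v,w$. The decomposition is a \emph{plumbing} if $\varepsilon_T=\pm1$ for
all $T$, that is, if the fibers of each piece are sections on the boundary
of its neighbors. Its plumbing graph is the dual graph, with edge signs
$\varepsilon_T$, genera $g_v$, and Euler numbers $e_v$. The number $e_v$ is
the obstruction to extending the boundary sections over $M_v$, and is given
by
\begin{equation}\label{eq:euler}
  e_vu_v+\sum_{T\subset\partial M_v}\varepsilon_Tu_w=0
  \qquad\text{in } H_1(M_v;\Z).
\end{equation}
An isolated vertex stands for a closed circle bundle, a disjoint union of
graphs for a connected sum, and the empty graph for $S^3$.
\end{block}

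\begin{block}\label{b:neumann}
By \cite[Theorems 4.1 and 4.2]{Neu}, any plumbing graph can be reduced
algorithmically to a graph in \emph{normal form}. The result depends only
on the oriented manifold, up to changes of edge signs, which play no role
below. From the defining conditions N1--N6 of \cite[\S4]{Neu} we need only
that the following graphs, with orientable base surfaces, are in normal
form:
\begin{enumerate}[label=(\alph*)]
\item graphs without edges, all of whose Euler numbers are $0$;
\item connected graphs without leaves, having a vertex of valency $\geq3$,
in which every vertex of valency $2$ has Euler number $\leq-2$.
\end{enumerate}
\end{block}

\begin{block}\label{b:fractions}
Denote by $\delta_v$ the valency of a vertex $v$. A \emph{string} is a path,
possibly empty, of vertices of valency $2$ and genus $0$. If its Euler
numbers, read from one end, are $-h_1,\ldots,-h_r$, then its \emph{fraction}
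from that end is
\[
  [h_1,\ldots,h_r]=h_1-1/[h_2,\ldots,h_r],
\]
where the empty string has fraction $1/0$. Every rational number
$\alpha/\beta>1$ has a unique such expansion with all $h_l\geq2$. If
$\alpha/\beta$ is in lowest terms, then (see e.g.\ \cite[III.5]{BHPV})
\begin{equation}\label{eq:reverse}
  [h_r,\ldots,h_1]=\alpha/\beta',\qquad\text{with}\quad
  \beta\beta'\equiv1\pmod\alpha .
\end{equation}
\end{block}

\begin{block}\label{b:admissible}
The following notions are those of \cite[\S3]{SV}. A vertex $v$ of a
plumbing graph $G$ is a \emph{regular node} if $\delta_v\geq3$ or
$g_v\neq0$. It is a \emph{special node} if it has exactly two neighbors, and
both have genus $0$ and Euler number $-1$. Keeping only the regular nodes,
and replacing the strings between them by edges, gives the graph $\Nreg$.
Keeping the nodes of both kinds gives the graph $\Nsp$.

Let $G$ be connected. Call a partition $\Nd_1\amalg\Nd_2$ of the vertices of
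$\Nsp$ into two nonempty sets \emph{admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item every edge of $\Nsp$ joins $\Nd_1$ to $\Nd_2$;
\item the nodes in $\Nd_1$ have genus $0$ and Euler number $-1$, and none
of them is special;
\item a string from $v\in\Nd_1$ to a regular node $w\in\Nd_2$ has fraction
$|\Nd_1|/\delta_w$.
\end{enumerate}
Such a partition defines a poset of rank $2$. It has a least element, its
elements of rank $i=1,2$ form the set $\Nd_i$, and these are related along
the edges of $\Nsp$. We say that $G$ \emph{determines} this poset if it has
no other admissible partition. By connectedness, at most two partitions
satisfy (A1), and they differ by exchanging $\Nd_1$ and $\Nd_2$. So there
are at most two candidates to test, and the next theorem implies
Theorem~\ref{thm:intro}.
\end{block}

\begin{thm}\label{thm:main}
Let $\A$ be a line arrangement, and $\Gn$ the plumbing graph in normal form
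of $\partial F_\A$. Then $\A$ is
\begin{enumerate}[label=(\roman*)]
\item a single line if and only if $\Gn$ is empty;
\item a pencil $\Pen_d$, $d\geq2$, if and only if $\Gn$ consists of
$(d-1)^2$ isolated vertices of genus $0$ and Euler number $0$;
\item a near-pencil $\SPen_d$, $d\geq3$, if and only if $\Gn$ is one isolated
vertex of genus $d-2$ and Euler number $0$;
\item a double connected pencil $\DPen_{a,b}$, $a\geq b\geq3$, if and only if
$\Nreg$ is the complete bipartite graph $K_{a,b}$;
\item non-exceptional if and only if $\Gn$ determines a poset of rank $2$.
This poset is then $P_\A$.
\end{enumerate}
\end{thm}

\begin{proof}
Each kind of arrangement has the stated graph, by \ref{b:pencil},
\ref{b:near} and Lemmas~\ref{lem:normal} and~\ref{lem:nonexc}. Every
arrangement is of one of the five kinds, by \ref{b:exceptional}. It remains
to see that its graph fits only one description. The graphs in (i)--(iii)
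are pairwise distinct and have no edges, whereas those in (iv) and (v) have
edges. The graph $K_{a,b}$ determines $a\geq b$. Finally, (iv) and (v) are
separated by Lemmas~\ref{lem:double} and~\ref{lem:notK}.
\end{proof}

\section{The Milnor fiber boundary as a cyclic cover}\label{s:cover}

In this section the lines of $\A$ are not all concurrent, so that $n_p<d$
for all $p$.

\begin{block}\label{b:B}
Blow up the multiple points of $\A$. The total transform of the arrangement
is a normal crossing divisor $\sum m_CC$. Its components are the strict
transforms of the lines, still called lines and denoted $\ell$, with
$m_\ell=1$, and the exceptional curves $E_p$, with $m_{E_p}=n_p$. Set
\[
  c_C=\gcd(d,m_C).
\]
The dual graph $\Gamma$ of this divisor is connected and simple, with
$\delta_\ell=\bar n_\ell$ and $\delta_{E_p}=n_p$. We write $C\sim C'$ for
adjacency. Two lines are adjacent when they meet in a double point of $\A$,
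and two exceptional curves are never adjacent.

For small $t$, the set
$N=\{[\mathbf{x}]\in\CP^2 \mid |f(\mathbf{x})|\leq t\|\mathbf{x}\|^d\}$ is a
regular neighborhood of the union of the lines. Its oriented boundary $B$
is plumbed along $\Gamma$, with positive edges, genera $0$, and the
self-intersections $C^2$ as Euler numbers. The fiber of the piece $B_C$ is
the positive meridian $\mu_C$ of $C$. For these standard facts see
\cite{Mum,Durfee} and \cite[\S2, \S3.1]{CS}. For any line $\ell$ we have
\begin{equation}\label{eq:down}
  \ell^2\mu_\ell+\sum_{C\sim\ell}\mu_C=0\quad\text{in }H_1(B_\ell;\Z),
  \qquad\qquad
  \ell^2+\sum_{C\sim\ell}m_C=d.
\end{equation}
The first equation is \eqref{eq:euler}. The second says that $\ell$ has
intersection number $d$ with the total transform of a curve of degree $d$.
\end{block}

\begin{block}
The projection $f^{-1}(t)\to\CP^2\setminus\{f=0\}$ is a holomorphic cyclic
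covering of degree $d$, given locally by extracting a $d$-th root of $t/f$.
Since $f$ vanishes to order $m_C$ along $C$, we can identify the covering
group with $\Z/d$ so that $\mu_C$ has monodromy $m_C$ for all $C$. The
preimage of the closure of $\CP^2\setminus N$ is $F_\A$. We get a $d$-fold
covering
\[
  \pi\colon\partial F_\A\longrightarrow B.
\]
It reverses orientation, because $B$ is oriented as the boundary of $N$.
Set $M_C=\pi^{-1}(B_C)$.
\end{block}

\begin{lem}\label{lem:cover}
The decomposition $\partial F_\A=\bigcup M_C$ has dual graph $\Gamma$, and
the following hold.
\begin{enumerate}[label=(\roman*)]
\item Each $M_C$ is an oriented circle bundle over a connected surface of
genus $(c_C-1)(\delta_C-2)/2$. Its fiber satisfies
$\pi_*u_C=(d/c_C)\mu_C$.
\item Let $\ell$ be a line and $C\sim\ell$. The torus $M_\ell\cap M_C$,
oriented as part of $\partial M_\ell$, carries a class $s_C$ such that
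\[
  u_\ell\cdot s_C=1,\qquad -c_Cu_C=d\,s_C-m_Cu_\ell .
\]
\item These classes satisfy $\sum_{C\sim\ell}s_C=u_\ell$ in
$H_1(M_\ell;\Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Every torus in the decomposition of $B$ contains the meridian of a line,
whose monodromy generates $\Z/d$. So every torus and every piece has
connected preimage, and the dual graph is unchanged.

(i) Above each fiber of $B_C$ lie $c_C$ circles, each covering it with
degree $d/c_C$. These circles fiber $M_C$ over an unramified $c_C$-fold
cover of the base of $B_C$. This surface has $\delta_C$ boundary components,
so its genus $g$ satisfies $2-2g-\delta_C=c_C(2-\delta_C)$.

(ii) The class $m_C\mu_\ell-\mu_C$ on $B_\ell\cap B_C$ has trivial
monodromy. Hence there is a class $s_C$ on $M_\ell\cap M_C$ with
\begin{equation}\label{eq:s}
  \pi_*s_C=m_C\mu_\ell-\mu_C .
\end{equation}
The map between these two tori has degree $-d$, and $\mu_\ell\cdot\mu_C=1$.
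Therefore
\[
  -d\,(u_\ell\cdot s_C)=d\mu_\ell\cdot(m_C\mu_\ell-\mu_C)=-d,
\]
which is the first formula. Both sides of the second have image $-d\mu_C$
under $\pi_*$, which is injective on the homology of the torus.

(iii) By \eqref{eq:s} and \eqref{eq:down},
\[
  \pi_*\sum_{C\sim\ell}s_C
  =\Bigl(\sum_{C\sim\ell}m_C+\ell^2\Bigr)\mu_\ell=d\mu_\ell=\pi_*u_\ell .
\]
As $c_\ell=1$, the map $M_\ell\to B_\ell$ is a map of trivial circle bundles
over the same surface, of degree $d$ on the fibers. It is thus injective on
$H_1$.
\end{proof}

\section{Pencils and near-pencils}\label{s:pencils}

These cases are known \cite{NS}, and can be seen from the equations. The
manifolds that occur have orientation reversing self-maps, so we may ignore
orientations. The graphs found are in normal form by \ref{b:neumann}(a).

\begin{block}\label{b:pencil}
For a single line or a pencil, take $f=f(x,y)$. The Milnor fiber $\Phi$ of
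this plane curve is a connected surface with boundary, with first Betti
number $(d-1)^2$ \cite{Milnor}. The manifold $\partial F_\A$ is given by
$(x,y)\in\Phi$ and $|z|^2=1-|x|^2-|y|^2$. So it is $\Phi\times S^1$ with the
circles over $\partial\Phi$ collapsed, that is, $\partial(\Phi\times D^2)$.
This is the connected sum of $(d-1)^2$ copies of $S^1\times S^2$, and its
graph is the one in Theorem~\ref{thm:main}(i) or (ii).
\end{block}

\begin{block}\label{b:near}
For a near-pencil, take $f=z\,g(x,y)$ with $x$ dividing $g$. The unit circle
acts on $\partial F_\A$ by $(\lambda x,\lambda y,\lambda^{1-d}z)$, and $x$
vanishes nowhere on $\partial F_\A$. Hence
$\partial F_\A\cong S^1\times\Sigma$, where $\Sigma$ is the part on which
$x$ is real and positive. Write $(x,y)=\rho\xi$ with $\rho>0$ and
$\|\xi\|=1$. Since $z=t/g(x,y)$, a point of $\Sigma$ amounts to a point
$[\xi]\in\CP^1$ together with a solution $\rho$ of
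\[
  \rho^{d-1}\sqrt{1-\rho^2}=t/|g(\xi)| .
\]
On $[0,1]$, the left side increases from $0$ to a maximum $\kappa$, and then
decreases to $0$. So $\Sigma$ is the double of the region
$|g(\xi)|\geq t/\kappa$ in $\CP^1$, which for small $t$ is a sphere with
$d-1$ holes. Thus $\Sigma$ has genus $d-2$, and we get the graph in
Theorem~\ref{thm:main}(iii).
\end{block}

\section{A graph in normal form for arrangements}\label{s:normal}

\begin{block}\label{b:triple}
Let a connected manifold $M$ be cut into circle bundles as in
\ref{b:plumbing}. Instead of $\varepsilon_T=\pm1$, assume only that the two
fibers on each torus are linearly independent. On a torus between $M_v$ and
$M_w$, oriented as part of $\partial M_v$, there are then a unique class
$s=s_{vw}$ and unique integers $\alpha,\beta$ such that
\begin{equation}\label{eq:triple}
  u_v\cdot s=1,\qquad \pm u_w=\alpha s-\beta u_v,\qquad 0\leq\beta<\alpha .
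\end{equation}
Indeed, the sign and $\alpha$ are fixed by $\alpha=\pm u_v\cdot u_w>0$. The
first equation fixes $s$ up to adding multiples of $u_v$, and this changes
$\beta$ by multiples of $\alpha$. As $u_w$ is primitive, $\alpha$ and
$\beta$ are coprime.
\end{block}

\begin{lem}\label{lem:strings}
Assume in addition that the dual graph is simple, with all valencies
$\geq3$. Then it is the graph $\Nreg$ of the normal form of $M$, and the
node $v$ has genus $g_v$. The string from $v$ to $w$ has the fraction
$\alpha/\beta$ given by \eqref{eq:triple}, and
$e_vu_v+\sum_{w\sim v}s_{vw}=0$ in $H_1(M_v;\Z)$.
\end{lem}

\begin{proof}
If $[h_1,\ldots,h_r]=\alpha/\beta$ in lowest terms, with all $h_l\geq2$, then
induction on $r$ shows, for any classes $y_0,\ldots,y_{r+1}$, that
\begin{equation}\label{eq:recursion}
  y_{l+1}=h_ly_l-y_{l-1}\quad(1\leq l\leq r)
  \qquad\Longrightarrow\qquad
  y_{r+1}=\alpha y_1-\beta y_0 .
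\end{equation}
For each torus $T$ choose a side $v$, and expand the fraction given by
\eqref{eq:triple}. Define the $y_l$ by this recursion, starting from
$y_0=u_v$ and $y_1=s_{vw}$. Then $y_l\cdot y_{l+1}=1$ for all $l$, and
$y_{r+1}=\pm u_w$. Thicken $T$ to $T\times[0,r]$, and fiber the layer
$T\times[l-1,l]$ by circles of class $y_l$. The result is a plumbing, in
which this layer has Euler number $-h_l$ by \eqref{eq:euler}. Its graph is
in normal form by \ref{b:neumann}(b).

Now read any of these strings from either of its ends $v$. Orient the
successive fibers $y_0=u_v,y_1,\ldots,y_{r+1}=\pm u_w$ so that
$y_l\cdot y_{l+1}=1$. By \eqref{eq:euler} they satisfy the recursion in
\eqref{eq:recursion}. Uniqueness in \eqref{eq:triple} shows that
$y_1=s_{vw}$ and that the fraction is the stated one. The last claim is then
\eqref{eq:euler} at $v$.
\end{proof}

\begin{lem}\label{lem:normal}
If $\A$ is non-exceptional, then $\Nreg=\Gamma$. If $\A=\DPen_{a,b}$, with
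centers $p,q$ and common line $\ell_0$, then $\Nreg$ is obtained from
$\Gamma$ by replacing the path $E_p,\ell_0,E_q$ by one edge, and
$\Nreg\cong K_{a,b}$. In both cases, the following hold in $\Gn$.
\begin{enumerate}[label=(\roman*)]
\item A regular node $C$ has genus $(c_C-1)(\delta_C-2)/2$. Those which are
lines have genus $0$ and Euler number $-1$.
\item The string from a line to a neighbor $C$ in $\Nreg$ has fraction
$d/m_C$.
\item If $C$ is a line, this string is a single special node. Otherwise it
contains no special node.
\end{enumerate}
\end{lem}

\begin{proof}
Every edge of $\Gamma$ has a line as one of its ends. By
Lemma~\ref{lem:cover}(ii), the two fibers on each torus are therefore
independent. If $\A$ is non-exceptional, Lemma~\ref{lem:strings} applies at
once.

For $\DPen_{a,b}$, the only vertex of $\Gamma$ of valency $<3$ is $\ell_0$.
The piece $M_{\ell_0}$ is a thickened torus, and we shrink it to a torus.
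Since $\ell_0^2=-1$, equation \eqref{eq:down} reads
$\mu_{\ell_0}=\mu_{E_p}+\mu_{E_q}$. The pair $\mu_{E_p},\mu_{\ell_0}$ is a
basis of $H_1(B_{\ell_0};\Z)$, hence so is $\mu_{E_p},\mu_{E_q}$. Thus
$u_{E_p}$ and $u_{E_q}$ are independent, and Lemma~\ref{lem:strings} applies
again. The new dual graph is $K_{a,b}$. One side consists of $E_q$ and the
lines $\neq\ell_0$ through $p$, the other of $E_p$ and the lines
$\neq\ell_0$ through $q$.

Since $0<m_C<d$, Lemma~\ref{lem:cover}(ii) says that the data
\eqref{eq:triple} from a line to a neighbor $C$ are $s=s_C$, $\alpha=d/c_C$
and $\beta=m_C/c_C$. So (i) and (ii) follow from Lemmas~\ref{lem:cover}
and~\ref{lem:strings}.

If $C$ is a line, the string has fraction $d/1=[d]$, and its only vertex is
special by (i). Conversely, as vertices on strings have Euler number
$\leq-2$, a special node is alone on its string, and both ends have genus
$0$. But if the string from a line to $E_p$ has only one vertex, then $n_p$
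divides $d$, and $E_p$ has genus $(n_p-1)(n_p-2)/2>0$.
\end{proof}

\section{Recognizing double connected pencils}\label{s:double}

\begin{lem}\label{lem:double}
If $\A=\DPen_{a,b}$, then $\Gn$ has no admissible partition.
\end{lem}

\begin{proof}
Suppose it has one, and take lines $\ell\ni p$ and $\ell'\ni q$ other than
$\ell_0$. The special node between them lies in $\Nd_2$, so
$\ell,\ell'\in\Nd_1$. By Lemma~\ref{lem:normal}(iii), $E_p,E_q\in\Nd_2$. The
first node after $E_p$ along the string towards $E_q$ is either special or
$E_q$ itself. In both cases it lies in $\Nd_2$, contradicting (A1).
\end{proof}

\begin{lem}\label{lem:notK}
If $\A$ is non-exceptional, then $\Nreg\not\cong K_{a,b}$ for all
$a,b\geq3$.
\end{lem}

\begin{proof}
Suppose that $\Nreg=\Gamma$ is such a graph. No two exceptional curves are
adjacent, so one side $Y$ consists of lines. Two lines on the other side $X$
would be non-adjacent, so they would meet in a multiple point $p$, and $E_p$
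would lie in $Y$. Hence $X$ contains at most one line, and so at least two
exceptional curves $E_p,E_q$. Then every line in $Y$ contains both $p$ and
$q$, which is impossible since $|Y|\geq3$.
\end{proof}

\section{Non-exceptional arrangements}\label{s:nonexc}

It remains to tell lines from points. As in \cite[\S8]{SV}, we reduce to the
case of constant valencies and count the lines meeting a given one. Here the
reduction is immediate, and the contradiction comes from
\eqref{eq:reverse}.

\begin{lem}\label{lem:nonexc}
If $\A$ is non-exceptional, then $\Gn$ determines the poset $P_\A$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:normal}, the regular nodes correspond to the lines and the
multiple points, the special nodes correspond to the double points, and
$\Nsp$ is the incidence graph of lines and points. The same lemma shows that
the partition in which $\Nd_1$ is the set of lines is admissible. Its poset
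is $P_\A$.

Suppose that the opposite partition is admissible too. By (A2) there are no
double points, and each $E_p$ has genus $0$, so that $\gcd(d,n_p)=1$. Let $k$
be the number of intersection points. For $p\in\ell$,
Lemma~\ref{lem:normal}(ii) and (A3) show that the string from $\ell$ to
$E_p$ satisfies
\[
  [h_1,\ldots,h_r]=\frac{d}{n_p},\qquad
  [h_r,\ldots,h_1]=\frac{k}{\bar n_\ell}.
\]
Thus $n_p$ and $\bar n_\ell$ determine each other. As the incidence graph is
connected, they take constant values $n$ and $\bar n$, both at least $3$.
Counting incidences, and counting the lines which meet a given line, we find
\begin{equation}\label{eq:count}
  d\bar n=kn,\qquad d=\bar n(n-1)+1.
\end{equation}
By the first equation, the two fractions are equal. So \eqref{eq:reverse}
gives $d\mid n^2-1$. By the second, $d$ is coprime to $n-1$, and hence
$d\mid n+1$. But $d\geq3(n-1)+1>n+1$, a contradiction.
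\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}\label{rem:orientation}
The unoriented manifold $\partial F_\A$ also determines $P_\A$. The
conditions on $\Gn$ in (i)--(iv) of Theorem~\ref{thm:main} do not depend on
the orientation, by Section~\ref{s:pencils} and Lemma~\ref{lem:strings}. So
it is enough to show that, for non-exceptional $\A$, the normal form of
$-\partial F_\A$ has no admissible partition.

Reversing the orientation replaces $s_C$ by $u_\ell-s_C$ in
\eqref{eq:triple}. The fractions become $d/(d-m_C)$, and the lines get Euler
number $1-\bar n_\ell\leq-2$. There are then no special nodes, and an
admissible partition has all lines in $\Nd_2$. So there are no double
points, and $\Nd_1$ consists of all the $E_p$. As above, we obtain constants
$n,\bar n\geq3$ satisfying \eqref{eq:count} and $\gcd(d,n)=1$. This time
\eqref{eq:reverse} gives $n(d-n)\equiv1\pmod d$, that is, $d\mid n^2+1$.
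By \eqref{eq:count} we have $n\mid\bar n$, and so
$d\geq n^2-n+1>(n^2+1)/2$. Hence $d=n^2+1$ and $\bar n(n-1)=n^2$, which is
impossible for $n\geq3$.
\end{rem}

\end{document}
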